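\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{{\mathbf F}_p}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Relations in Galois groups with bounded wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Galois group of the maximal pro-$p$ extension of a
number field with wild ramification of bounded depth can have
infinitely many relations. For odd $p$, this happens over every number
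field and for every finite depth greater than $1$, once a fixed finite
set of tame primes is allowed to ramify. This gives a negative solution
to the problem of Hajir and Maire of bounding the relation rank.
\end{abstract}

Let $K$ be a number field, $p$ an odd prime and $S$ a finite set of
primes of $K$. The Galois group $G_S$ of the maximal pro-$p$ extension
of $K$ unramified outside $S$ is finitely presented, by theorems of
Shafarevich and Koch \cite{Ko}. Given a bound $\nu_v$ for each $v\in S$
above $p$, Hajir and Maire \cite{HM} introduced the quotient
$G_{S,\nu}$ of $G_S$ in which the upper ramification groups of index
$\nu_v$ become trivial. If the bounds are finite, this group is
finitely generated and defines a tower of bounded root discriminant,
as in the tame case. They raised the problem of bounding its relation
rank $\dim H^2(G_{S,\nu},\F)$. From results of Gordeev \cite{Go} and
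Wingberg \cite{Wi}, they deduced that this rank can tend to infinity
with $\nu$. To our knowledge, it has remained open whether it is
finite for each finite $\nu$. In this article, we show that it is not.

More precisely, for every $K$ we find a finite set $\Sigma$ of primes
not above $p$ with the following property, proved in Theorem
\ref{thmmain}. For every $S\supset\Sigma$ and every $\nu$, the
relation rank of $G_{S,\nu}$ is infinite if and only if
$1<\nu_v<\infty$ for some $v$. For $K=\Q$ and $p=3$, one can take
$\Sigma=\{7,19,61,163\}$. Some assumption on $K$ or $S$ is necessary,
since $G_{S,\nu}$ is a finite cyclic group for $K=\Q$, $S=\{p\}$ and
finite $\nu$. However, we construct infinitely many cyclic extensions
$K$ of $\Q$ of degree $p$ for which $\Sigma$ can be taken to be empty.
Thus the phenomenon also occurs when a single prime above $p$ is
allowed to ramify. The empty set works for every global field of
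characteristic $p$ as well.

The relations come from the decomposition groups. That a local Galois
group with restricted ramification can have infinitely many relations
is due to Gordeev \cite{Go}. In Proposition \ref{prloc}, we give a
direct proof for every depth $\nu>1$. It uses local class field theory
to produce invariant characters of the ramification group with breaks
converging to $\nu$ from above.

The main point is that the local relations remain independent in the
global group. This is a statement of Grunwald--Wang type over the
field defined by $G_{S,\nu}$, about which little is known a priori. We
express it as the vanishing of a cohomology group with coefficients in
the continuous functions on $G_{S,\nu}$. In this form it can be
checked on any quotient of the group, and we check it on the tame
quotient $G_\Sigma$. This is done in Proposition \ref{prglob}, which
also determines the decomposition groups. When no bound on the
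ramification is imposed, the determination of the decomposition groups
is due to Schmidt \cite{S1}, \cite{S2}.

What we need from $\Sigma$ is essentially that its complement is a
$K(\pi,1)$ for $p$. Such sets exist by a theorem of Schmidt \cite{S2},
recalled in Theorem \ref{thmS}, which builds on the work of Labute
\cite{La} on mild groups. For the cyclic fields mentioned above, we
verify the same property for the empty set in Proposition
\ref{prcyc}. The proof adapts the method of Anick \cite{An} and Labute,
a comparison of Hilbert series, to generators of order $p$.

\subsection*{Convention}
We fix a prime $p$. A \emph{global field} $K$ is either a number
field, in which case $p$ is assumed to be odd, or a function field in
one variable over a finite field of characteristic $p$. We write $X$
for the spectrum of the ring of integers, respectively for the proper
smooth curve. A \emph{prime} is a closed point of $X$, and $S_p$ is
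the set of primes of residue characteristic $p$. For a finite set $S$
of primes, $G_S$ is the maximal pro-$p$ quotient of
$\pi_1(X\setminus S)$.

Subgroups of profinite groups are closed, homomorphisms are
continuous, and generators and relations are meant in the topological
sense. A \emph{$G$-module} is a discrete $\F[G]$-module, and
$H^i(G)=H^i(G,\F)$. The cohomology of schemes is \'etale cohomology.

\tableofcontents

\section{Preliminaries}

\subsection{Cohomology of pro-$p$ groups}

We recall some standard facts from \cite[Chapters I--III]{NSW}. Let
$G$ be a pro-$p$ group. If $G$ is finitely generated, it is finitely
presented if and only if $H^2(G)$ is finite. A non-zero $G$-module has
non-zero invariants. Hence every $G$-module is a filtered union of
finite successive extensions of $\F$. For a normal subgroup $N$ and a
$G/N$-module $A$, there is an exact sequence
\begin{equation}
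0\to H^1(G/N,A)\to H^1(G,A)\to \Hom(N,A)^G\to H^2(G/N,A).
\label{eqfive}
\end{equation}
Let $C(G)$ be the $G$-module of continuous functions $G\to\F$. We have
$H^i(D,C(G))=0$ for every subgroup $D\subset G$ and every $i\ge1$.

Let $V$ be a connected noetherian scheme and $\Gamma$ the maximal
pro-$p$ quotient of $\pi_1(V)$. A $\Gamma$-module $A$ defines a sheaf
on $V$, and the canonical morphism
\begin{equation}
H^i(\Gamma,A)\to H^i(V,A)
\label{eqcomp}
\end{equation}
is bijective for $i\le1$ and injective for $i=2$. This follows from
the Hochschild--Serre spectral sequence, since the $\Gamma$-covering
of $V$ has no non-trivial $\Z/p$-torsor. The same holds for the
inflation from the maximal pro-$p$ quotient of any profinite group.

\begin{lm}\label{lmgp}
Let $G$ be a pro-$p$ group.

{\rm 1.} If $H^2(G)$ is finite, then $H^2(G')$ is finite for every
open subgroup $G'\subset G$.

{\rm 2.} Let $\Gamma=G/N$ be a quotient group. Then $C(G)$ is a
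filtered union of submodules, each of which is a finite successive
extension of copies of $C(\Gamma)$.

{\rm 3.} Let $D\to G$ be a morphism of pro-$p$ groups such that
$H^1(D,C(G))=0$. Then $D\to G$ is injective.
\end{lm}

\begin{proof}
1. By Shapiro's lemma, $H^2(G')=H^2(G,\F[G/G'])$. The module
$\F[G/G']$ is a finite successive extension of $\F$.

2. The coinduction from $N$ to $G$ is exact and preserves filtered
unions. It sends $C(N)$ to $C(G)$ and $\F$ to $C(\Gamma)$. The
$N$-module $C(N)$ is a filtered union of finite successive extensions
of $\F$, and the assertion follows.

3. Let $Z$ be the kernel. Since $D/Z$ is a subgroup of $G$, we have
$H^2(D/Z,C(G))=0$. Hence $\Hom(Z,C(G))^D=0$ by (\ref{eqfive}). Since
$C(G)$ contains the constant functions, we get $\Hom(Z,\F)^D=0$. Thus
$\Hom(Z,\F)=0$ and $Z=1$.
\end{proof}

\subsection{Ramification groups of local fields}

Let $F$ be a complete discrete valuation field with finite residue
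field of characteristic $p$. Let $\m_F$ be the maximal ideal,
$U_F^i=1+\m_F^i$, and let $e_F\le\infty$ be the normalized valuation
of $p$. We write $G_F$ for the Galois group of the maximal pro-$p$
extension and $G_F^r$, $r\ge0$, for its ramification groups in the
upper numbering. We set $G_F^\infty=1$. For $0\le r\le1$, the group
$G_F^r$ is the inertia group.

Let $E$ be a finite Galois $p$-extension of $F$, with Galois group
$\Delta$ and Herbrand function $\psi=\psi_{E/F}$. We use the following
facts \cite[Chapitre IV, \S3; Chapitre XV, \S2]{Se}.

(a) If $\Delta^r=1$, then $G_F^r=G_E^{\psi(r)}$.

(b) For $s>0$, the reciprocity map identifies $U_E^{\lceil s\rceil}$
with the image of $G_E^s$ in $G_E^{\rm ab}$, compatibly with the
action of $\Delta$.

\begin{lm}\label{lmb}
Let $b$ be an integer prime to $p$ with $1\le b\le e_F$. There exist
finite Galois $p$-extensions $E$ of $F$, of arbitrarily large
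ramification index $e$, such that $\Delta^0=\Delta^b$ and $\Delta^r=1$
for $r>b$.
\end{lm}

For such an extension, we have $\Delta_0=\Delta_b$ in the lower
numbering, and
\begin{equation}
\psi(r)=b+e(r-b)\qquad\text{for }r\ge b.
\label{eqpsi}
\end{equation}

\begin{proof}
Let $F'$ be the unramified extension of $F$ of degree $p^n$, with
residue field $\kappa'$ and Galois group $\Phi$. We show that
\begin{equation}
U_{F'}^b/U_{F'}^{b+1}\to F'^\times/(F'^\times)^pU_{F'}^{b+1}
\label{eqUb}
\end{equation}
is injective. Suppose $u^p\in U_{F'}^b$. Then $u=1+x$ with
$x\in\m_{F'}$, and $u^p\equiv1+x^p$ modulo $\m_{F'}^{b+1}$ since
$b\le e_F$. The valuation of $x^p$ is at least $b$. It differs from
$b$, which is prime to $p$. Hence $u^p\in U_{F'}^{b+1}$.

A uniformizer of $F$ identifies the source of (\ref{eqUb}) with
$\kappa'$. By the normal basis theorem, this is a free
$\F[\Phi]$-module, hence an injective one. Thus (\ref{eqUb}) has a
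$\Phi$-equivariant retraction. Let $E$ be the abelian extension of
$F'$ corresponding to the resulting surjection $F'^\times\to\kappa'$.
It is Galois over $F$. The image of $U^b_{F'}$ in $\Gal(E/F')$ is the
whole group, and that of $U^{b+1}_{F'}$ is trivial. So $E$ has the
required ramification groups and $e=\#\kappa'$.
\end{proof}

\begin{pr}[{\rm cf.\ \cite{Go}}]\label{prloc}
Let $1<\nu<\infty$.

{\rm 1.} For $0\le r<\nu$, the group $G_F^r/G_F^\nu$ is infinite.

{\rm 2.} The group $H^2(G_F/G_F^\nu)$ is infinite.
\end{pr}

\begin{proof}
1. We may assume $r>1$. Take $E$ as in Lemma \ref{lmb} with $b=1$. By
(a) and (b), the group $G_F^r/G_F^\nu$ maps onto
$U_E^{\lceil\psi(r)\rceil}/U_E^{\lceil\psi(\nu)\rceil}$. The
difference $\psi(\nu)-\psi(r)=e(\nu-r)$ can be arbitrarily large.

2. For $E$ as in the proof of 1, the group $G_E/G_E^{\psi(\nu)}$ is an
open subgroup of $G_F/G_F^\nu$. By Lemma \ref{lmgp}.1, we may replace
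$(F,\nu)$ by $(E,\psi(\nu))$. Thus we may assume $\nu>3$ and
$e_F\ge3$. Write $G=G_F$. We say that a character
$\chi\colon G^\nu\to\F$ has \emph{break} $r_0$ if it is non-trivial on
$G^r$ for $\nu\le r\le r_0$ and trivial on $G^r$ for $r>r_0$.

Set $b=2$ if $p$ is odd and $b=3$ if $p=2$, and take $E$ as in Lemma
\ref{lmb}. Let $j=\lceil\psi(\nu)\rceil\ge4$. By (a) and (b), there is
a $G$-equivariant surjection
\begin{equation}
G^\nu\to W=U_E^j/U_E^{j+2}\simeq\m_E^j/\m_E^{j+2}.
\label{eqW}
\end{equation}
The group $W$ is killed by $p$, since $e_E\ge2$. An element $\sigma$
of $\Delta_0=\Delta_2$ acts trivially on ${\cal O}_E/\m_E^3$. In
particular, $\sigma(\pi)/\pi\equiv1$ modulo $\m_E^2$ for a uniformizer
$\pi$. Hence $\Delta_0$ acts trivially on $W$, and $W$ is a module
over $\F[\Phi]$ for $\Phi=\Delta/\Delta_0$.

The submodule $W'=\m_E^{j+1}/\m_E^{j+2}$ is a line over the residue
field of $E$ with a semi-linear action of $\Phi$. By Hilbert's Theorem
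90 and the normal basis theorem, it is a free $\F[\Phi]$-module. Hence
it is a direct summand of $W$, and there is a $\Phi$-invariant linear
form $W\to\F$ which is non-zero on $W'$. Its composition with
(\ref{eqW}) is an element $\chi_E\in\Hom(G^\nu,\F)^G$. By (a) and (b),
it is non-trivial on $G^r$, $r\ge\nu$, if and only if
$\psi(r)\le j+1$. By (\ref{eqpsi}), its break $r_E$ satisfies
\[
\nu<r_E<\nu+2/e.
\]

Letting $e$ tend to infinity, we obtain infinitely many invariant
characters $\chi_E$ whose breaks are distinct and are not integers. The
break of a non-trivial linear combination of them is the largest break
that occurs in it, so it is not an integer either. On the other hand,
by (b), the restriction to $G^\nu$ of a character of $G$ is either
trivial or has an integral break. Hence the cokernel of
$H^1(G)\to\Hom(G^\nu,\F)^G$ is infinite. The assertion follows from
(\ref{eqfive}).
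\end{proof}

\section{Admissible sets of primes}

\subsection{Existence}

Let $K$ be a global field. For a finite set $\Sigma$ of primes
disjoint from $S_p$, we write $V=X\setminus\Sigma$ and
$\Gamma=G_\Sigma$.

\begin{df}\label{dfadm}
We say that $\Sigma$ is {\em admissible} if it satisfies the following
conditions:

{\rm (i)} $H^2(V,C(\Gamma))=0$ and $H^3(V,\F)=0$.

{\rm (ii)} For every $v\in S_p$, the Frobenius element at $v$ has
infinite order in $\Gamma$.
\end{df}

\begin{lm}\label{lmadm}
Assume that $\Gamma$ has cohomological dimension at most $2$, that
$H^i(\Gamma)\to H^i(V,\F)$ is bijective for every $i$, and that the
Frobenius element at every $v\in S_p$ is non-trivial in $\Gamma$. Then
$\Sigma$ is admissible.
\end{lm}

\begin{proof}
By the five lemma and by passing to filtered unions, (\ref{eqcomp}) is
bijective for every $\Gamma$-module and every $i$. This implies (i). A
pro-$p$ group of finite cohomological dimension is torsion free, and
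(ii) follows.
\end{proof}

We use the following special case of a theorem of Schmidt.

\begin{thm}[{\rm \cite[Theorem 1.1]{S2}}]\label{thmS}
Let $K$ be a number field, $p$ an odd prime and $\Sigma_0$ a finite
set of primes disjoint from $S_p$. There exists a finite set
$\Sigma\supset\Sigma_0$, disjoint from $S_p$, such that $G_\Sigma$ has
cohomological dimension $2$ and
$H^i(G_\Sigma)\to H^i(X\setminus\Sigma,\F)$ is bijective for every $i$.
\end{thm}

\begin{pr}\label{pradm}
{\rm 1.} Every number field has an admissible set.

{\rm 2.} If $K$ is a function field, the empty set is admissible.
\end{pr}

\begin{proof}
1. Choose $a\ge1$ with $p^a>[K:\Q]$, and a prime divisor $q$ of
$(p^{p^a}-1)/(p^{p^{a-1}}-1)$. Then $q\ne p$. If $p^{p^{a-1}}$ were
$1$ modulo $q$, this quotient would be congruent to $p$. Hence $p$ has
order exactly $p^a$ in $(\Z/q)^\times$. The Frobenius element at
$v\in S_p$ in $\Gal(K(\mu_q)/K)$ is the class of $p^f$ for some
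$1\le f\le[K:\Q]$. It is non-trivial and its order is a power of $p$.
So it is non-trivial in the maximal $p$-quotient of this abelian
group. We apply Theorem \ref{thmS} to the set $\Sigma_0$ of primes
above $q$, and conclude by Lemma \ref{lmadm}.

2. The constant $\Z_p$-extension shows (ii). Let $Y$ be a connected
finite \'etale covering of $X$, with constant field $\kappa$. By
Artin--Schreier theory, $H^i(Y_{\bar\kappa},\F)=0$ for $i\ge2$. Hence
$H^3(Y,\F)=0$ and $H^2(Y,\F)=H^1(\kappa,H^1(Y_{\bar\kappa},\F))$.
Every element of the latter group is killed by a finite $p$-extension
of $\kappa$. The group $H^2(X,C(\Gamma))$ is the inductive limit of
$H^2(Y,\F)$ over the Galois $p$-coverings $Y$, so it vanishes.
\end{proof}

\begin{ex}\label{exLa}
Let $K=\Q$, $p=3$ and $\Sigma=\{7,19,61,163\}$. The group $G_\Sigma$
has cohomological dimension $2$ by Labute \cite{La}, and the morphisms
$H^i(G_\Sigma)\to H^i(V,\F)$ are bijective by Schmidt \cite{S0}. Since
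$3$ is not a cube modulo $7$, the set $\Sigma$ is admissible.
\end{ex}

\subsection{A group with eight generators}

This subsection and the next are needed only to construct number
fields for which the empty set is admissible. We assume $p$ odd and
write $k=\F$. Indices $i$ run through $\Z/8$. For a graded vector
space $B$, we write $H_B=\sum_n\dim B_n\cdot t^n$. Inequalities
between power series are meant coefficientwise. We set
\[
\theta=\frac{t+\cdots+t^{p-1}}{1+t+\cdots+t^{p-1}},
\qquad
H=\frac1{1-8\theta+8t\theta}.
\]

Let $A$ be the quotient of the free associative $k$-algebra on
generators $x_i$ of degree $1$ by the relations $x_i^p=0$. Fix
elements $a_i,b_i\in k^\times$ and set
\[
y_i=a_ix_{i+1}+b_ix_{i+3}.
\]

\begin{lm}\label{lmH}
The quotient $\bar B$ of $A$ by the relations $x_iy_i=y_ix_i$
satisfies $H_{\bar B}\le H$. In particular, $H\ge0$.
\end{lm}

\begin{proof}
Set $\rho_i=x_iy_i$ for even $i$ and $\rho_i=y_ix_i$ for odd $i$. Let
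$B'$ be the quotient of $A$ by the $\rho_i$. We grade the free algebra
by attaching to a word the sequence of the parities of its indices. We
order the sequences of a given length lexicographically, with even
greater than odd. This order is compatible with concatenation, and the
leading component of $x_iy_i-y_ix_i$ is $\pm\rho_i$. In each degree, a
subspace has the same dimension as the span of the leading components
of its elements. Hence $H_{\bar B}\le H_{B'}$, and it suffices to show
$H_{B'}=H$.

The words not containing any $x_i^p$ form a basis of $A$. Let $A_e$
and $A_o$ be the subalgebras generated by the $x_i$ with even and with
odd indices, and let $A_e^+$ and $A_o^+$ be their parts of positive
degree. Set $h=H_{A_e}=H_{A_o}$. For even $i$, the algebra $A_e$ is a
free right $k[x_i]/(x_i^p)$-module on the words not ending in $x_i$.
Hence $A_ex_i$ has Hilbert series $h\theta$. Since
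$A_e^+=\bigoplus_{i\text{ even}}A_ex_i$, we get $h=1/(1-4\theta)$.

Let $R=\sum_iA_e\rho_iA_o$. It is a subspace of
\begin{equation}
A_e^+\otimes A_o^+=
\bigoplus_{i\text{ even},\ j\text{ odd}}A_ex_i\otimes x_jA_o.
\label{eqbl}
\end{equation}
The subspace $A_e\rho_iA_o$ lies in the sum of the two summands
indexed by the pairs $\{i,i+1\}$ and $\{i,i+3\}$. These sixteen pairs
are distinct, so the sum defining $R$ is direct. Let $i$ be even. If
$a\in A_o$ satisfies $y_ia=0$, then $x_{i+1}a=x_{i+3}a=0$. This means
$a\in x_{i+1}^{p-1}A_o\cap x_{i+3}^{p-1}A_o=0$. Hence
$A_e\rho_iA_o=A_ex_i\otimes y_iA_o$ has Hilbert series
$h\theta\cdot th$. The same holds for odd $i$ by symmetry. Thus
$W=(A_e^+\otimes A_o^+)/R$ satisfies
\[
H_W=(h-1)^2-8t\theta h^2.
\]

Cutting a word into maximal blocks of constant parity gives
\[
A=\bigoplus_{s\ge0}A_o\otimes(A_e^+\otimes A_o^+)^{\otimes s}\otimes A_e.
\]
The ideal generated by the $\rho_i$ is the sum of the subspaces
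obtained by replacing one factor $A_e^+\otimes A_o^+$ by $R$. Hence
$B'=\bigoplus_sA_o\otimes W^{\otimes s}\otimes A_e$ and
\[
H_{B'}=\frac{h^2}{1-H_W}=\frac1{2h^{-1}-1+8t\theta}=H.
\qedhere
\]
\end{proof}

\begin{pr}\label{prgp}
Let ${\cal F}$ be the free pro-$p$ group on generators $\tau_i$, and
let $\sigma_i\in{\cal F}$ be congruent to
$\tau_{i+1}^{a_i}\tau_{i+3}^{b_i}$ modulo the Frattini subgroup. Let
$\tilde\Gamma$ be the quotient of ${\cal F}$ by the relations
\[
\tau_i^p=1,\qquad \tau_i\sigma_i=\sigma_i\tau_i.
\]
Let $\Gamma$ be the kernel of a morphism $c\colon\tilde\Gamma\to\Z/p$
such that $c(\tau_i)\ne0$ for every $i$. Then $\Gamma$ has
cohomological dimension at most $2$, its cohomology groups are finite,
and
\[
\dim H^2(\Gamma)-\dim H^1(\Gamma)=p-1.
\]
\end{pr}

\begin{proof}
We identify $k[[{\cal F}]]$ with the algebra of non-commutative power
series in $x_i=\tau_i-1$. The element $Y_i=\sigma_i-1$ has leading
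term $y_i$. The algebra $\Lambda=k[[\tilde\Gamma]]$ is the quotient by
the closed ideal $J$ generated by the $x_i^p$ and the $x_iY_i-Y_ix_i$.
Let $\m\subset\Lambda$ be the augmentation ideal. Then
$B=\bigoplus_n\m^n/\m^{n+1}$ is a quotient of $\bar B$, and Lemma
\ref{lmH} gives
\begin{equation}
H_B\le H.
\label{eqHB}
\end{equation}

First, we show that $B$ is a free right $k[x_i]/(x_i^p)$-module. Let
$\epsilon\colon\tilde\Gamma\to k$ be a character with
$\epsilon(\tau_i)=1$. The formula $g\mapsto\epsilon(g)g$ defines a
continuous derivation of $\Lambda$. It induces a derivation $\partial$
of $B$ of degree $-1$ with $\partial x_i=1$. If $bx_i=0$, then
$\partial^n(b)x_i=-n\,\partial^{n-1}(b)$ for $n\ge1$. Using this for
$n=1,\ldots,p-1$, we get $b\in Bx_i^{p-1}$. This proves the freeness.

Lift a homogeneous basis of this module to elements
$b_\alpha\in\Lambda$. The products $b_\alpha x_i^n$, $0\le n<p$, form
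a topological basis of $\Lambda$ adapted to the $\m$-adic filtration,
and $\Lambda x_i^{p-1}$ is the closed span of those with $n=p-1$.
Hence the graded module associated with the $\m$-adic filtration of
\[
M_i=\Lambda/\Lambda x_i^{p-1}
\]
has Hilbert series $H_B\,\theta/t$.

Next, we construct an exact sequence of left $\Lambda$-modules
\begin{equation}
E_2=\bigoplus_iM_if_i\overset{d_2}\longrightarrow
E_1=\bigoplus_iM_ie_i\overset{d_1}\longrightarrow
\Lambda\longrightarrow k\longrightarrow0.
\label{eqres}
\end{equation}
The augmentation ideal ${\mathfrak n}$ of $k[[{\cal F}]]$ is a free
left module on the $x_i$. Write $Y_i=\sum_jY_{ij}x_j$. The module
${\mathfrak n}/J{\mathfrak n}$ is free over $\Lambda$ on the classes
$e_i$ of the $x_i$. The kernel $J/J{\mathfrak n}$ of its surjection to
$\m$ is generated by the classes of the relations, namely by
\[
x_i^{p-1}e_i,\qquad r_i=x_i\sum_jY_{ij}e_j-Y_ie_i.
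\]
In $E_1$ we have $x_i^{p-1}r_i=-Y_ix_i^{p-1}e_i=0$. So the formulas
$d_1(e_i)=x_i$ and $d_2(f_i)=r_i$ define an exact sequence
(\ref{eqres}).

We show that $d_2$ is injective, by the counting argument of Golod and
Shafarevich. We have $d_2(E_2)\subset\m E_1$ and
$d_1(\m^nE_1)=\m^{n+1}$. Hence the sequence
\[
E_2/\m^{n-1}E_2\to E_1/\m^nE_1\to\Lambda/\m^{n+1}\to k\to0
\]
is exact for $n\ge0$, where $\m^{-1}=\m^0=\Lambda$. Let $z_n$ be the
dimension of the kernel of the first arrow and $z=\sum_nz_nt^n$.
Taking the alternating sum of the dimensions, we obtain
\[
z=\frac{H_B\cdot(1-8\theta+8t\theta)-1}{1-t},
\qquad\text{that is,}\qquad
zH=\frac{H_B-H}{1-t}.
\]
The left hand side of the last equality is $\ge0$ and the right hand
side is $\le0$ by (\ref{eqHB}). Thus $z=0$, and the kernel of $d_2$ is
contained in $\bigcap_n\m^nE_2=0$.

Finally, set $\Lambda'=k[[\Gamma]]$. Since $c(\tau_i)\ne0$, we have
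$\Lambda=\bigoplus_{n=0}^{p-1}\Lambda'x_i^n$ and
$\Lambda x_i^{p-1}=\Lambda'x_i^{p-1}$. Hence $M_i$ is a free
$\Lambda'$-module of rank $p-1$. Thus (\ref{eqres}) is a free
resolution of $k$ over $\Lambda'$ of length $2$, with ranks $8(p-1)$,
$8(p-1)$ and $p$. The Euler characteristic of $\Gamma$ is therefore
$p$, and the assertions follow.
\end{proof}

\subsection{Cyclic fields of degree $p$}

We keep the assumption that $p$ is odd. For a prime number
$q\equiv1\bmod p$, let $F_q\subset\Q(\mu_q)$ be the subfield of degree
$p$. The following lemma is a variant of a construction of Labute
\cite{La}.

\begin{lm}\label{lmq}
There exist infinitely many families of distinct primes
$q_i\equiv1\bmod p$, $i\in\Z/8$, satisfying the following conditions:

{\rm (i)} For $j\ne i$, the prime $q_i$ is a $p$-th power modulo $q_j$
if and only if $j\notin\{i+1,i+3\}$.

{\rm (ii)} The prime $p$ is not a $p$-th power modulo any $q_i$.
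\end{lm}

\begin{proof}
Suppose that $q_0,\ldots,q_{s-1}$ have been chosen. Consider the
extensions of degree $p$ of $\Q(\mu_p)$ generated by the $p$-th roots
of $p,q_0,\ldots,q_{s-1}$, and those generated by
$F_{q_0},\ldots,F_{q_{s-1}}$. The first family is linearly disjoint by
Kummer theory, and the second by ramification. The group
$\Gal(\Q(\mu_p)/\Q)$ acts on the Galois group of the first compositum
through the cyclotomic character, and trivially on that of the second.
Since $p$ is odd, the two composita are linearly disjoint.

By the Chebotarev density theorem, there are infinitely many primes
$q_s\equiv1\bmod p$ which split in any prescribed subfamily of these
extensions and in no other member. Splitting in the first family
decides whether $p$ and the $q_j$ are $p$-th powers modulo $q_s$.
Splitting in the second decides whether $q_s$ is a $p$-th power modulo
the $q_j$.
\end{proof}

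\begin{pr}\label{prcyc}
There exist infinitely many cyclic extensions $K$ of $\Q$ of degree
$p$ for which the empty set is admissible.
\end{pr}

\begin{proof}
Take primes $q_i$ as in Lemma \ref{lmq}. By Koch's theorem
\cite[\S11.4]{Ko}, the Galois group of the maximal pro-$p$ extension
of $\Q$ unramified outside the $q_i$ has a presentation with
generators $\tau_i$ and relations
$\sigma_i\tau_i\sigma_i^{-1}=\tau_i^{q_i}$. Here $\tau_i$ lifts a
generator of an inertia group at $q_i$, and $\sigma_i$ lifts a
Frobenius element. Modulo the Frattini subgroup,
$\sigma_i\equiv\prod_{j\ne i}\tau_j^{\ell_{ij}}$, where
$\ell_{ij}\in\F$ vanishes if and only if $q_i$ is a $p$-th power
modulo $q_j$. Hence the quotient $\tilde\Gamma=\Gal(L/\Q)$ by the
relations $\tau_i^p=1$ is a group as in Proposition \ref{prgp}.

The Frattini quotient of $\tilde\Gamma$ is
$\prod_i\Gal(F_{q_i}/\Q)$. By Lemma \ref{lmq} (ii), a Frobenius
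element $\phi\in\tilde\Gamma$ at $p$ has image $\prod_i\tau_i^{u_i}$
with all $u_i\in\F^\times$. Define $c\colon\tilde\Gamma\to\Z/p$ by
$c(\tau_i)=(-1)^iu_i^{-1}$. Then $c(\phi)=0$ and $\phi\ne1$. Let
$\Gamma$ be the kernel of $c$ and let $K$ be its fixed field. This is
a cyclic field of degree $p$, ramified exactly at the $q_i$. So we
obtain infinitely many fields $K$ in this way.

The inertia groups in $\tilde\Gamma$ meet $\Gamma$ trivially, so $L$
is unramified over $K$. Conversely, the maximal unramified pro-$p$
extension of $K$ is a pro-$p$ Galois extension of $\Q$, unramified
outside the $q_i$, with inertia groups of order $p$ at the $q_i$.
Hence it equals $L$. Thus $\Gamma$ is the group $G_\varnothing$ for
$K$. The Frobenius elements at the primes of $K$ above $p$ are
conjugates of $\phi$, and are non-trivial.

By Artin--Verdier duality \cite[II, Theorem 3.1]{Mi}, the group
$H^i(X,\F)$ is dual to $\Ext_X^{3-i}(\Z/p,{\mathbf G}_m)$. Since $K$
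is totally real of degree $p$, we have $\mu_p(K)=1$, and the unit
group has rank $p-1$. Hence $H^i(X,\F)=0$ for $i\ge3$. The exact
sequence
\[
0\to{\cal O}_K^\times/({\cal O}_K^\times)^p\to
\Ext^1_X(\Z/p,{\mathbf G}_m)\to{\rm Pic}(X)[p]\to0
\]
and the isomorphism $H^1(X,\F)\simeq\Hom({\rm Pic}(X),\F)$ give
\[
\dim H^2(X,\F)-\dim H^1(X,\F)=p-1.
\]
The morphism $H^i(\Gamma)\to H^i(X,\F)$ is bijective for $i\le1$ and
injective for $i=2$. By Proposition \ref{prgp}, it is therefore
bijective for every $i$. We conclude by Lemma \ref{lmadm}.
\end{proof}

\section{Ramification of bounded depth}

\subsection{Quotients defined by local conditions}

Let $K$ be a global field and $\Sigma$ an admissible set. Let
$P\subset S_p$ be a finite set and $S=\Sigma\cup P$. As before, we
write $V=X\setminus\Sigma$ and $\Gamma=G_\Sigma$. Let
$j\colon U=X\setminus S\to V$ be the open immersion. For $v\in P$, let
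$K_v$ be the completion and $\kappa(v)$ the residue field, and write
$G_v=G_{K_v}$. We fix an embedding of separable closures, which
defines a morphism $G_v\to G_S$.

For a $G_S$-module $A$, regarded as a sheaf on $U$, we set
\[
H^i_!(A)=H^i(V,j_!A).
\]
These groups commute with filtered unions, and short exact sequences
of modules give long exact sequences. The localization sequence
\cite[II, \S2]{Mi} contains the exact sequence
$H^1(U,A)\to\bigoplus_{v\in P}H^1(K_v,A)\to H^2_!(A)$. By
(\ref{eqcomp}) for $U$ and for $\Spec K_v$, it can be written as
\begin{equation}
H^1(G_S,A)\to\bigoplus_{v\in P}H^1(G_v,A)\to H^2_!(A).
\label{eqloc}
\end{equation}

\begin{lm}\label{lmvan}
Let $G$ be a quotient of $G_S$ through which $G_S\to\Gamma$ factors.
Then $H^2_!(C(G))=0$ and $H^2_!(C(G)/\F)=0$.
\end{lm}

\begin{proof}
A $\Gamma$-module $A$ defines a sheaf on $V$, and we have exact
sequences
\[
\bigoplus_{v\in P}H^{i-1}(\kappa(v),A)\to H^i_!(A)\to H^i(V,A).
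\]
For $A=\F$ and $i=3$, the outer terms vanish, by Definition
\ref{dfadm} (i) and because $\kappa(v)$ is finite. Hence
$H^3_!(\F)=0$. By Definition \ref{dfadm} (ii), the absolute Galois
group $\hat\Z$ of $\kappa(v)$ maps onto a subgroup $\Z_p$ of $\Gamma$,
with kernel of order prime to $p$. Hence
$H^1(\kappa(v),C(\Gamma))=0$. Together with Definition \ref{dfadm}
(i), this gives $H^2_!(C(\Gamma))=0$.

By Lemma \ref{lmgp}.2, it follows that $H^2_!(C(G))=0$. The exact
sequence $H^2_!(C(G))\to H^2_!(C(G)/\F)\to H^3_!(\F)$ gives the second
assertion.
\end{proof}

\begin{pr}\label{prglob}
For each $v\in P$, let $N_v$ be a normal subgroup of $G_v$ contained
in the inertia group, and set $D_v=G_v/N_v$. Let $N\subset G_S$ be the
normal subgroup generated by the images of the $N_v$, and set
$G=G_S/N$.

{\rm 1.} For every $v\in P$, the morphism $D_v\to G$ is injective.

{\rm 2.} The restriction $H^2(G)\to\bigoplus_{v\in P}H^2(D_v)$ is
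surjective.
\end{pr}

\begin{proof}
First, let $A$ be a $G$-module with $H^2_!(A)=0$. We show that
\begin{equation}
H^1(G,A)\to\bigoplus_{v\in P}H^1(D_v,A)
\label{eqH1}
\end{equation}
is surjective. Let $(c_v)$ be an element of the target. By
(\ref{eqloc}), there is a class $c\in H^1(G_S,A)$ whose pull-back to
each $G_v$ is the inflation of $c_v$. The restriction of $c$ to $N$ is
a $G_S$-equivariant morphism $N\to A$. Its kernel is a normal subgroup
of $G_S$ containing the image of every $N_v$, so it equals $N$. By
(\ref{eqfive}), the class $c$ comes from $H^1(G,A)$. Its image in
$H^1(D_v,A)$ is $c_v$, since the inflation to $G_v$ is injective.

Since the $N_v$ lie in the inertia groups, $G_S\to\Gamma$ factors
through $G$. By Lemma \ref{lmvan}, the morphism (\ref{eqH1}) is thus
surjective for $A=C(G)$ and for $A=C(G)/\F$.

1. Since $H^1(G,C(G))=0$, we get $H^1(D_v,C(G))=0$. The assertion
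follows from Lemma \ref{lmgp}.3.

2. By 1, the module $C(G)$ has no higher cohomology for $G$ or for any
$D_v$. Hence the connecting morphisms identify (\ref{eqH1}) for
$A=C(G)/\F$ with the restriction $H^2(G)\to\bigoplus_vH^2(D_v)$.
\end{proof}

\subsection{The relation rank}

Let $K$ be a global field and $S$ any finite set of primes. Let
$\nu=(\nu_v)_{v\in S\cap S_p}$ be a family of elements of
$[0,\infty]$. Following \cite{HM}, we define $G_{S,\nu}$ to be the
quotient of $G_S$ by the normal subgroup generated by the images of
the $G_v^{\nu_v}$. The corresponding field $K_{S,\nu}$ is the union of
the finite Galois $p$-extensions of $K$ which are unramified outside
$S$ and whose upper ramification group of index $\nu_v$ is trivial at
each $v\in S\cap S_p$.

\begin{thm}\label{thmmain}
Assume that $S$ contains an admissible set.

{\rm 1.} For $v\in S\cap S_p$, the decomposition group of $G_{S,\nu}$
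at $v$ is $G_v/G_v^{\nu_v}$. The restriction
\[
H^2(G_{S,\nu})\to\bigoplus_{v\in S\cap S_p}H^2(G_v/G_v^{\nu_v})
\]
is surjective.

{\rm 2.} The following conditions are equivalent:

{\rm (1)} The group $H^2(G_{S,\nu})$ is infinite.

{\rm (2)} There is a prime $v\in S\cap S_p$ with $1<\nu_v<\infty$.
\end{thm}

\begin{proof}
1. Let $\Sigma\subset S$ be admissible, $P=S\cap S_p$ and
$S'=\Sigma\cup P$. We have morphisms
\[
G_v/G_v^{\nu_v}\to G_{S,\nu}\to G_{S',\nu}.
\]
Apply Proposition \ref{prglob} to $S'$ and $N_v=G_v^{\nu_v}$. The
composition is injective, so the first arrow is injective. The
surjection $H^2(G_{S',\nu})\to\bigoplus_vH^2(G_v/G_v^{\nu_v})$ factors
through $H^2(G_{S,\nu})$.

2. The implication (2)$\Rightarrow$(1) follows from 1 and Proposition
\ref{prloc}.2. Suppose that (2) does not hold. Then
$G_{S,\nu}=G_T$, where $T$ is obtained from $S$ by removing the primes
$v\in S\cap S_p$ with $\nu_v\le1$. By (\ref{eqcomp}), the group
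$H^2(G_T)$ injects into $H^2(X\setminus T,\F)$. The latter is finite,
by \cite[II, Theorem 3.1]{Mi} for a number field and by
Artin--Schreier theory for a function field.
\end{proof}

\begin{cor}\label{cormain}
Assume that all the $\nu_v$ are finite and that $\nu_v>1$ for some
$v\in S\cap S_p$. Then $G_{S,\nu}$ is finitely generated and is not
finitely presented in each of the following cases:

{\rm (i)} $K$ is any number field, $p$ is odd, and $S$ contains a
certain finite set of primes not above $p$, depending only on $K$ and
$p$.

{\rm (ii)} $K=\Q$, $p=3$ and $S\supset\{3,7,19,61,163\}$.

{\rm (iii)} $p$ is odd and $K$ is one of the cyclic fields of
Proposition {\rm\ref{prcyc}}.

{\rm (iv)} $K$ is a function field of characteristic $p$.
\end{cor}

\begin{proof}
The abelian subextensions of $K_{S,\nu}$ have bounded conductor. Hence
the Frattini quotient of $G_{S,\nu}$ is finite by class field theory,
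and $G_{S,\nu}$ is finitely generated. In each case $S$ contains an
admissible set, by Proposition \ref{pradm}, Example \ref{exLa} and
Proposition \ref{prcyc}. The assertion follows from Theorem
\ref{thmmain}.2.
\end{proof}

The restriction to $p$-extensions can be removed.

\begin{cor}\label{corprof}
Let $S$ contain an admissible set. Let $(\nu_v)_{v\in S}$ be positive
real numbers with $\nu_v>1$ for some $v\in S\cap S_p$. Let $\Pi$ be
the quotient of $\pi_1(X\setminus S)$ by the normal subgroup generated
by the upper ramification groups of index $\nu_v$ at all $v\in S$.
Then the profinite group $\Pi$ is not finitely presented.
\end{cor}

\begin{proof}
A $p$-extension is tamely ramified outside $S_p$, so its ramification
groups of positive index are trivial there. Hence the maximal pro-$p$
quotient of $\Pi$ is $G_{S,\nu}$. A finite presentation of $\Pi$ would
give a finite presentation of $G_{S,\nu}$ as a pro-$p$ group. This
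contradicts Theorem \ref{thmmain}.2.
\end{proof}

Finally, we determine the contribution of a wild prime to the root
discriminants in the tower $K_{S,\nu}$.

\begin{cor}\label{cordiff}
Let $S$ contain an admissible set, and let $v\in S\cap S_p$ satisfy
$1<\nu_v<\infty$. Then the inertia group of $G_{S,\nu}$ at $v$ is
infinite. For a finite Galois subextension $L$ of $K_{S,\nu}$, let
$\delta_v(L)$ be the valuation of the different of $L$ over $K$ at a
prime above $v$, normalized so that a uniformizer of $K_v$ has
valuation $1$. Then
\[
\sup_L\delta_v(L)=\nu_v+1.
\]
\end{cor}

\begin{proof}
Let $\Delta\subset\Gal(L/K)$ be a decomposition group at $v$. The
formula for the different \cite[Chapitre IV, Proposition 4]{Se},
written in the upper numbering, gives
\[
\delta_v(L)=\Bigl(1-\frac1{\#\Delta^0}\Bigr)
+\int_0^{\nu_v}\Bigl(1-\frac1{\#\Delta^r}\Bigr)dr.
\]
By Theorem \ref{thmmain}.1, the inverse limit of the groups $\Delta^r$
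over all $L$ is $G_v^r/G_v^{\nu_v}$ for $0\le r<\nu_v$. This group is
infinite by Proposition \ref{prloc}.1, and both assertions follow.
\end{proof}

\end{document}
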